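# Exact stochastic mean field for diluted pulse-coupled neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study excitatory leaky integrate-and-fire networks in which each neuron receives α-pulses from $K$ randomly chosen neurons. Simulations have suggested that such dilution can be replaced by an additive noise with fitted parameters, although the replacement failed for asynchronous activity. We derive the noise from the equations of motion, with no fitted parameter. At fixed times and in every regime it is asymptotically Gaussian, with a covariance determined by the fully coupled dynamics. For sparse networks with a linearly stable splay state we reach times of order $\sqrt K$, at fixed coupling strength. We prove that on this scale the spike phases converge to a self-consistent Gaussian flow on the circle. The tangent dynamics converges too. The finite-time Lyapunov exponent is strictly positive and scales exactly as $K^{-1/2}$, and reproducing it requires a second noise in tangent space.

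## I. Introduction

Excitatory leaky integrate-and-fire (LIF) neurons coupled all-to-all through α-pulses settle into an asynchronous splay state [1] or into partially synchronized oscillations [2]. Both motions are regular. According to simulations, removing links at random produces weak chaos [3,4] and makes the synaptic fields differ between neurons by an amount of order $K^{-1/2}$, where $K$ is the in-degree [4]. The chaos survives the thermodynamic limit if $K$ is held fixed [5].

Angulo-Garcia and Torcini [6] replaced the dilution by white or Ornstein–Uhlenbeck noise acting on a fully coupled network. In the partially synchronized regime this reproduced the main observables, including the Lyapunov exponent. Their evidence was numerical, and the noise parameters had to be measured on the diluted network. The method did not work well in the asynchronous regime, where they found almost periodic fluctuations and very slow decorrelation.

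We ask which noise replaces the dilution exactly, and whether the replacement lasts long enough for the instability to develop. The answer to the first question is given for all regimes. Our main result answers the second for sparse asynchronous networks. It requires control of a collective feedback of order one over times of order $\sqrt K$. Gronwall's inequality alone loses a factor $e^{C\sqrt K}$, and the splay state has no spectral gap. We instead combine an energy identity, which damps high frequencies, with the stability condition of [1], which controls low ones.

Self-consistent Gaussian noise is the basis of dynamical mean-field theory [7]. It has been developed formally for randomly coupled phase oscillators [8–10] and computed numerically for spiking networks [11,12]. Our limiting flow is of the type introduced by Stiller and Radons [8]. Phase reduction of weakly pulse-coupled neurons is classical (see [13]). The tree description of sparse directed networks appears in [14], and a tangent model with two noises in [15]. Rigorous mean-field and fluctuation theorems for noisy units on sparse graphs are available on fixed time intervals [16,17]. To our knowledge, neither the $\sqrt K$ limit of the deterministic pulse-coupled network nor that of its tangent dynamics has been established before.

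Section II defines the network and its stochastic counterpart. Section III treats linear perturbations, Sec. IV states the results, and Sec. V discusses their scope. The longer proofs are in the Appendices.

## II. Models and Methods

### A. Diluted deterministic network

#### 1. The model

Each of $N$ neurons independently receives a uniformly chosen set $\partial i$ of $K$ presynaptic neurons. The potentials obey

$$\dot v_i=a-v_i+gE_i,\qquad E_i=\frac1K\sum_{j\in\partial i}e_j,\qquad e_j(t)=e_{\rm in}(t)+\sum_{n\ge0}p(t-t_j^n),\tag{1}$$

with $a>1$, $0<g<1$ and $p(t)=\alpha^2te^{-\alpha t}$ for $t\ge0$. At the spike times $t_j^n$ the potential reaches 1 and is reset to 0. The term $e_{\rm in}=(E_0+P_0t)e^{-\alpha t}$, with $E_0,P_0\ge0$, carries the common initial field.

The splay state has rate $\nu=1/T$, where

$$T=\ln\frac{V_0}{V_0-1},\quad V_0=a+g\nu,\qquad A_0=\frac1{V_0},\quad A_1=\frac1{V_0-1},\quad \beta=A_1-A_0,\quad\gamma=g\beta\nu^2 .\tag{2}$$

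The function $\nu\mapsto1/\ln[V_0/(V_0-1)]$ is a logarithmic mean, hence concave. It is positive at zero and has asymptotic slope $g$. Its fixed point is therefore unique, and its slope there is $\gamma<1$.

We write $v_i(0)=V_0-(V_0-1)e^{x_i}$, with independent, identically distributed $x_i\in(0,T]$. By *splay data* we mean uniform $x_i$, $E_0=\nu$ and $P_0=\alpha\nu$. Brackets denote averages over all random variables.

Let $\dot U_i=-U_i+g(E_i-\nu)$ with $U_i(0)=0$. A spike contributes to $U_i$ through the kernel $\kappa$ with Laplace transform $\hat\kappa(s)=\alpha^2/[(s+1)(s+\alpha)^2]$. Note that $\kappa+\kappa'=p$ and $\kappa(0)=\kappa'(0)=0$. With $h_k(U)=\ln(1+A_kU)$, integration of (1) between spikes gives the exact firing rule

$$t^n+h_1(U(t^n))=z^n,\qquad z^0=x,\qquad z^{n+1}=t^n+T+h_0(U(t^n)).\tag{3}$$

#### 2. Dynamical indicators

We use two limits. In the *massively connected* limit, $K/N\to\rho\in(0,1)$. In the *sparse* limit, $N\to\infty$ first and then $K\to\infty$; we set $\rho=0$ in this case.

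We follow the field fluctuation $d_i=E_i-N^{-1}\sum_jE_j$ and the spike phase $t^n-nT$. Instability is measured by

$$Q_K(\tau)=\lim_{N\to\infty}\Big\langle\sum_k\Big(\frac{\partial t_i^n}{\partial x_k}\Big)^2\Big\rangle,\qquad \lambda_K(\tau)=\frac{\ln Q_K(\tau)}{2\tau\sqrt K},\qquad n=\lfloor\nu\tau\sqrt K\rfloor .\tag{4}$$

Thus $Q_K$ is the mean-square amplification of an infinitesimal perturbation with independent centered entries. The quantity $\lambda_K$ is the corresponding finite-time Lyapunov exponent.

### B. Stochastic mean field

Put $\omega_k=2\pi k/T$ and

$$G(\theta)=\sum_{k\ne0}G_ke^{i\omega_k\theta},\quad G_k=-\gamma\hat\kappa(i\omega_k),\qquad \sigma_0^2=\sum_{k\neq0}|G_k|^2,\quad\sigma_1^2=\sum_{k\neq0}\omega_k^2|G_k|^2 .\tag{5}$$

Equivalently, $G=-g\beta\nu\,\Gamma$ with $\Gamma(\theta)=\sum_m\kappa(\theta-mT)-\nu$. In particular $G'$ is Lipschitz. The stochastic model is a single phase $\chi$, initially uniform on $(0,T]$, that obeys

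$$\frac{d\chi}{d\tau}=\eta(\chi,\tau),\qquad \langle\eta(\theta,\tau)\eta(\theta',\tau')\rangle=\langle G(\theta-\chi(\tau))\,G(\theta'-\chi(\tau'))\rangle .\tag{6}$$

Here $\eta$ is a centered Gaussian field independent of $\chi(0)$. Appendix C shows that (6) has a unique solution in law. We write $C_k(\tau,\tau')=\langle e^{-i\omega_k[\chi(\tau)-\chi(\tau')]}\rangle$.

## III. Linear Stability Analysis

### A. Collective perturbations

Displacing the spikes of the fully coupled splay state by $e^{st}$ and linearizing (3) gives the eigenvalue equation $\Delta(s)=0$ of [1], where

$$\Delta(s)=1-e^{-sT}-g\nu s\hat\kappa(s)\,(A_1-A_0e^{-sT}).\tag{7}$$

The root $s=0$ corresponds to time translation. It is simple, since $\Delta'(0)=T(1-\gamma)$. Our only stability hypothesis is:

**(S)** $\Delta$ has no other root with $\operatorname{Re}s\ge0$.

For weak coupling, (S) holds when $\alpha^2+2\alpha<\omega_1^2$ [1]. We do not assume weak coupling.

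**Lemma 1.** *Under (S), $H(s)=s\hat\kappa(s)/\Delta(s)$ is analytic and bounded for $\operatorname{Re}s\ge0$.*

*Proof.* Only large $|s|$ needs attention. There

$$\frac{\Delta}{1-g\nu A_0s\hat\kappa}=1-\frac{g\nu\beta\alpha^2}{s^2}\big(1+O(|s|^{-1})\big)-e^{-sT}.$$

For $\operatorname{Re}s\le1$, the first two terms have real part at least $1+c|s|^{-2}$, so $|\Delta|\ge c'|s|^{-2}$. For $\operatorname{Re}s\ge1$, $|\Delta|$ is bounded below. Finally, $s\hat\kappa=O(|s|^{-2})$. ∎

### B. Microscopic perturbations

Differentiating (3) with respect to the $x_k$ gives

$$\nabla t^n=\frac{\nabla z^n-h_1'\mathbf s}{1+h_1'\dot U},\qquad \nabla z^{n+1}=a^n\nabla z^n+(h_0'-a^nh_1')\,\mathbf s,\qquad a^n=\frac{1+h_0'\dot U}{1+h_1'\dot U}.\tag{8}$$

Everything is evaluated at $t^n$, and $\mathbf s(t)=-(g/K)\sum_{j\in\partial i}\sum_m\kappa'(t-t_j^m)\nabla t_j^m$.

The stochastic counterpart of (8) is

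$$\frac{dY}{d\tau}=\partial_\theta\eta(\chi,\tau)\,Y+\zeta(\chi,\tau),\qquad Y(0)=1 .\tag{9}$$

The centered Gaussian field $\zeta$ is independent of $(\eta,\chi)$ and has covariance $\langle G'(\theta-\chi(\tau))G'(\theta'-\chi(\tau'))Y(\tau)Y(\tau')\rangle$.

Solving (9) by iteration gives $Q(\tau):=\langle Y(\tau)^2\rangle=\sum_{d\ge0}Q_d(\tau)$, with

$$Q_d=\Big\langle\Big[\int_{\tau>\tau_1>\dots>\tau_d>0}m_0(\tau,\tau_1)\prod_{l=1}^dG'\big(\chi_{l-1}(\tau_l)-\chi_l(\tau_l)\big)\,m_l(\tau_l,\tau_{l+1})\,d\tau_l\Big]^2\Big\rangle .\tag{10}$$

Here $\tau_{d+1}=0$, the pairs $(\chi_l,\eta_l)$ are independent solutions of (6), and $m_l(\tau,\tau')=\exp\int_{\tau'}^\tau\partial_\theta\eta_l(\chi_l(s),s)\,ds$.

## IV. Results

### A. Macroscopic and microscopic dynamics

The first result is elementary. It covers the massively connected, partially synchronized networks simulated in [6]. Let $e^\infty$ be the field emitted by one neuron of the infinite fully coupled network with the same initial law.

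**Theorem 1.** *In either limit, and for any initial law, the finite-dimensional distributions of $\sqrt K\,d_i(t)$ converge to those of a centered Gaussian process with covariance*

$$(1-\rho)\operatorname{Cov}\big(e^\infty(t),e^\infty(t')\big).$$

The amplitude of the noise, its dependence on the collective state and its memory therefore all follow from the fully coupled motion. The main result concerns times that diverge with $K$.

**Theorem 2.** *Assume (S), take splay data and fix $\tau_0>0$. In the sparse limit:*

*(i) $|\langle E_i(t)\rangle-\nu|\le K^{-1/2+o(1)}$, uniformly for $t\le\tau_0\sqrt K$.*

*(ii) The spike phases $t^n-nT$, with $n=\lfloor\nu\tau\sqrt K\rfloor$, converge in finite-dimensional distributions to $\chi(\tau)$.*

*(iii) Uniformly for $\ln K\le t,t'\le\tau_0\sqrt K$,*

$$K\langle d_i(t)d_i(t')\rangle=\sum_{k\ne0}\frac{\nu^2\alpha^4}{(\alpha^2+\omega_k^2)^2}\,e^{i\omega_k(t-t')}\,C_k\Big(\frac t{\sqrt K},\frac{t'}{\sqrt K}\Big)+o(1).\tag{11}$$

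By (11), the correlations are asymptotically periodic over all lags $o(\sqrt K)$. No noise with a $K$-independent correlation time can represent them. Since $C_k(\tau,0)=1-\omega_k^2\sigma_0^2\tau^2/2+o(\tau^2)$, the $k$th harmonic begins to decay on the scale $\sqrt K/(\omega_k\sigma_0)$.

For the asynchronous parameters of [6], namely $a=1.05$, $g=0.5$ and $\alpha=3$, Eqs. (2) and (5) give $\omega_1\approx5.8$ and $\sigma_0\approx0.028$. The scale is then about 60 for $K=100$, consistent with the decorrelation times of order $10^2$ reported there. This comparison is only indicative, because those networks were massively connected.

### B. Lyapunov exponents

**Theorem 3.** *Under the hypotheses of Theorem 2, $Q_K(\tau)\to Q(\tau)<\infty$ for every $\tau>0$. Moreover,*

$$Q(\tau)>Q_0(\tau)\ge1,\qquad \sqrt K\,\lambda_K(\tau)\longrightarrow\frac{\ln Q(\tau)}{2\tau}>0 .\tag{12}$$

*As $\tau\to0$, $Q_0=1+\sigma_1^2\tau^2+o(\tau^2)$ and $Q=1+2\sigma_1^2\tau^2+o(\tau^2)$.*

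In the infinite fully coupled splay state the same amplification equals one at all times. The growth is thus caused by the dilution.

The term $Q_0$ is what one obtains by linearizing a neuron while its input is held fixed. Even with the exact noise, that procedure strictly underestimates the growth, and initially captures exactly half of it. The remainder is carried by $\zeta$, which transfers perturbations along the frozen links.

## V. Conclusions

We have replaced the fitted noise of [6] by a derived one. For sparse asynchronous networks, the resulting description is asymptotically exact, in both real and tangent space, on the time scale of the instability. The only dynamical hypothesis is linear stability of the splay state.

Two questions remain open. For massively connected or partially synchronized networks, our results cover fixed times only. Also, Theorem 3 concerns mean-square exponents at an arbitrary but finite rescaled time. We have not shown that $\ln Q(\tau)/(2\tau)$ has a positive limit as $\tau\to\infty$.

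## Appendix A: Fixed times

**Bounds.** If all fields are at most $E_*$, all interspike intervals are at least $1/(a+gE_*)$. Since $p$ is unimodal with unit integral, $e_j\le\sup e_{\rm in}+\max p+a+gE_*$. As $g<1$, the fields are bounded uniformly in $N$, $K$ and $t$.

The interspike intervals therefore lie between two positive constants. Because $V_0+U\ge a$, the same is true of

$$\frac d{dt}[t+h_0(U)]=\frac{a+gE}{V_0+U},\qquad \frac d{dt}[t+h_1(U)]=\frac{a+gE-1}{V_0+U-1}.$$

Let $\mathsf N(t)$ count the spikes up to time $t$. For two inputs $U,\tilde U$ and the same $x$, induction in (3) gives

$$\int_0^t|\mathsf N-\tilde{\mathsf N}|=\sum_n|t^n\wedge t-\tilde t^n\wedge t|\le C_t\sup_{[0,t]}|U-\tilde U| .\tag{A1}$$

A train contributes $(g/K)\,\kappa'*\mathsf N$ to the $U$ of its targets. Since $\kappa'(0)=0$ and $\kappa''$ is bounded,

$$\sup_{[0,t]}|U_i-\tilde U_i|\le\frac{C_t}K\sum_{j\in\partial i}\int_0^t\sup_{[0,r]}|U_j-\tilde U_j|\,dr .\tag{A2}$$

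The same contraction constructs the infinite fully coupled network, whose deterministic input we call $U^\infty$.

**The limit $N\to\infty$ at fixed $K$.** By (A2), neurons more than $d$ links away have influence at most $C_t^{d+1}/d!$. The linearized inequality gives the same bound for the contribution of longer chains to $\sum_k|\partial t_i^n/\partial x_k|$. By (8), shorter chains contribute continuous functions of the spike times.

With probability tending to one, the ancestries of two given neurons to depth $d$ are disjoint trees. Hence spike trains and (4) converge to those of the root of the infinite $K$-ary tree, and the population field converges to $\langle E\rangle$. On this tree the $K$ presynaptic trains are independent copies of the root's train, and are independent of the root's $x$.

**Proof of Theorem 1.** Let $e_j^\infty$ be emitted by neuron $j$ when it is driven by $U^\infty$. Given the graph, these fields are independent. Their average over $\partial i$ produces an input that differs from $U^\infty$ by $O(K^{-1/2})$ in root mean square, uniformly on $[0,t]$. Then (A2), Gronwall's inequality and (A1) give $\langle|e_j(t)-e_j^\infty(t)|^2\rangle\le C_t/K$ for every graph. On the tree, the central limit theorem finishes the proof.

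In the massive case, let $B$ be the adjacency matrix with $K/N$ subtracted from each entry. Its rows are independent and centered, with bounded, negatively associated entries. They are therefore sub-Gaussian, and the standard net argument [18] gives $\langle\|B\|^2\rangle\le CN$.

The vector $(d_i)$ equals $Be/K$ minus its population mean. Replacing $e$ by $e^\infty$ thus costs $O(1/K)$ in root mean square per neuron. The population mean of $Be^\infty/K$ is also $O(1/K)$, by independence of the rows. Finally,

$$\frac{(Be^\infty)_i}K=\frac1K\sum_{j\in\partial i}e_j^\infty-\frac1N\sum_je_j^\infty$$

is a weighted sum of independent bounded variables. The weights sum to zero and their squares sum to $(1-K/N)/K$. The central limit theorem applies. ∎

## Appendix B: Control of the collective feedback

From here on we work on the tree, with splay data and (S). Put $\varepsilon=K^{-1/2}$ and $\Lambda=(\ln K)^{2/3}$, take $K$ large, and let $t\le\tau_0/\varepsilon$. Constants depend only on $a,g,\alpha,\tau_0$.

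We write $\|\cdot\|$ for the root-mean-square norm and $\|\cdot\|_t$ for the norm of $L^2(0,t)$. Functions of time vanish for negative arguments.

### 1. Comparison phases

Let $\Pi$ clip real numbers to $[-\varepsilon\Lambda,\varepsilon\Lambda]$. Give each neuron a phase with $\varphi(0)=x$ and

$$\dot\varphi=b+\Pi X(\varphi,t),\qquad X(\theta,t)=\frac1K\sum_jG(\theta-\varphi_j(t)),\qquad b(t)=\frac\gamma{1-\gamma}\langle\Pi X(\varphi,t)\rangle .\tag{B1}$$

The common drift $b$ cancels from phase differences, so (B1) reduces to a Lipschitz equation for bounded sequences. We have $|\dot\varphi|\le C\varepsilon\Lambda\le1/2$ and $b=\gamma\langle\dot\varphi\rangle$.

The path $\varphi-x$ depends only on the differences $x_k-x$ modulo $T$, so it is independent of $x$. Hence $\varphi(t)$ is uniform modulo $T$ and independent of that path. Each Fourier coefficient of $X$ and of $\partial_tX$ is therefore an average of $K$ independent centered terms.

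Since $\sum|kG_k|<\infty$, we get $\|\sup_\theta|\partial_\theta X|\|\le C\varepsilon$ and $\|\sup_\theta|\partial_tX|\|\le C\varepsilon^2\Lambda$. Consequently

$$\|\ddot\varphi\|+|\dot b|\le C\varepsilon^2\Lambda .\tag{B2}$$

Hoeffding's inequality on a grid of mesh $1/K$ shows that $|X|+|\partial_\theta X|\le\varepsilon\Lambda$ for all $\theta$ and $t$, outside an event $\Omega$ of probability at most $K^{-10}$.

### 2. The tracking estimate

Define

$$y^n=t^n-nT-\varphi(t^n),\qquad q(t)=t-\varphi(t)-T\mathsf N(t)+T/2 .$$

The function $q$ increases at rate $1-\dot\varphi$ and jumps from $y^n+T/2$ to $y^n-T/2$ at $t^n$. Its representative modulo $T$ in $[-T/2,T/2)$ is $\bar q(t)=\operatorname{saw}(t-\varphi(t))$, where $\operatorname{saw}\theta=(\theta\bmod T)-T/2$. Put

$$W=\nu\langle q\rangle,\qquad R=\langle q^2-\bar q^2\rangle=\langle q^2\rangle-T^2/12,\qquad f=-g\kappa'*W .$$

A variable that is uniform modulo $T$ has variance at least $T^2/12$. Therefore

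$$T^2W^2\le R,\qquad W(0)=R(0)=0 .\tag{B3}$$

We have $U=(g/K)\sum_jS_j$, where $S=\kappa*(d\mathsf N-\nu\,dt)$. Since $d\mathsf N-\nu\,dt=-\nu(dq+\dot\varphi\,dt)$,

$$S=\nu q(0)\kappa-\nu\kappa'*q-\nu\kappa*\dot\varphi .\tag{B4}$$

Thus $\langle U\rangle=f+\bar u$, with $\bar u=-g\nu\kappa*\langle\dot\varphi\rangle$. By (B2),

$$|\bar u+(T/\beta)b|+|\bar u'|\le C(\varepsilon^2\Lambda+\varepsilon\Lambda e^{-ct}).\tag{B5}$$

Set

$$w_-^n=y^n+A_1f(t^n),\qquad w_+^n=y^n+A_0f(t^n),\qquad w_+^{-1}=0 .$$

Let $w(t)=w_+^n$ on $[t^n,t^{n+1})$, and $w=0$ before the first spike. Finally, define

$$\mathcal N(t)=\varepsilon\Lambda+\sup_{r\le t}\big(\|w(r)\|+|f(r)|\big)+\|f\|_t+\|f'\|_t,\qquad \Xi(t)=\sum_{j\ge0}\ \sup_{[t-j-1,\,t-j]}(|f|+|f'|).$$

**Proposition.** *$\mathcal N(\tau_0/\varepsilon)\le K^{-1/2+o(1)}$ and $\Xi(\tau_0/\varepsilon)\to0$.*

Each $t^n$ is strictly increasing in $x$, so its law has no atoms and $\mathcal N$ is continuous. It therefore suffices to prove the bounds under the provisional assumption $\mathcal N(t)\le\varepsilon^{4/5}$. Write

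$$\mathcal B(t)=\varepsilon\Lambda+\varepsilon\Lambda\int_0^t\mathcal N+\varepsilon^{1/20}\mathcal N(t).$$

### 3. Local estimates

Fix $L$ greater than one plus the longest interspike interval, and let $I_t=[t-L,t]$. Put

$$F(t)=\sup_{I_t}(|f|+|f'|),\qquad M(t)=\varepsilon\Lambda+\sup_{I_t}(|w|+|f|+|U|).$$

The $S_j$ are independent and bounded in $C^1$. Sobolev's inequality on $I_t$ then bounds the fourth moment of $\sup_{I_t}|U-\langle U\rangle|$ by $C\varepsilon^4$. Every value of $w$ on $I_t$ is attained on a fixed finite grid of times not exceeding $t$. Hence $\|M(t)\|\le C\mathcal N(t)$.

For $t^n\le t<t^{n+1}$, rule (3) gives

$$t-t^n-T\le C(|U(t)|+|U(t^n)|).\tag{B6}$$

Before the first spike, similarly, $t-x\le C|U(t)|$. It follows that $|q|\le T/2+CM$.

Between spikes $q$ has slope at least $1/2$. So within $[t-1,t]$ it differs from $\bar q$ for a time at most $CM(t)$. When it does, $|q-\bar q|\le C(1+M)$ and $q^2-\bar q^2\le C(M+M^2)$. Consequently

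$$R(t)\le C\mathcal N,\qquad\int_{t-1}^tR\le C\mathcal N^2,\qquad\Big\|\int_{t-1}^t|q-\bar q|\Big\|\le C\mathcal N .\tag{B7}$$

By (B3) and (B7), $|f'(t)|\le C\mathcal N$, and $f''$ has $L^2$ norm at most $C\mathcal N$ on each unit interval. Let $Z_j$ be the $H^1$ norm of $f$ on the $j$th unit interval. On that interval $|f|+|f'|\le C(Z_j+\sqrt{Z_j\mathcal N})$. Since $\sum Z_j^2\le\mathcal N^2$, Hölder's inequality gives

$$\Xi(t)\le C(1+t)^{3/4}\mathcal N(t)\le C\varepsilon^{1/20}.\tag{B8}$$

Next, compare (B4) with $\Gamma(\theta)=-\nu\int_0^\infty\kappa'(r)\operatorname{saw}(\theta-r)\,dr$. Replacing $\varphi(t-r)$ by $\varphi(t)$ costs $O(\varepsilon\Lambda)$ in this integral. The same holds with $\kappa''$ in place of $\kappa'$. Therefore

$$|S-\Gamma(t-\varphi)|+|S'-\Gamma'(t-\varphi)|\le C\Big(e^{-ct}+\varepsilon\Lambda+\int_0^te^{-c(t-r)}|q-\bar q|\,dr\Big).\tag{B9}$$

Average the centered errors over the $K$ independent inputs and apply Sobolev's inequality again. This yields

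$$U(t)=f+\bar u-\frac T\beta X(t,t)+D(t),\qquad\Big\|\sup_{I_t}|D|\Big\|\le C\varepsilon(\mathcal N+e^{-ct}).\tag{B10}$$

### 4. The defect per spike

Let $\vartheta=-(T/\beta)\dot\varphi$. Since $t^n=\varphi(t^n)+y^n$ modulo $T$, Eqs. (B1), (B5) and (B10) give

$$|U-f-\vartheta|(t^n)\le C\big(\varepsilon\Lambda|y^n|+|D(t^n)|+\varepsilon^2\Lambda+\varepsilon\Lambda e^{-ct^n}+\mathbf 1_\Omega\big).$$

With suprema and integrals taken over $[t^{n-1},t^n]$, we also have

$$t^n-t^{n-1}-T=A_0U(t^{n-1})-A_1U(t^n)+O(\sup U^2),$$

$$\varphi(t^n)-\varphi(t^{n-1})=-\beta\vartheta(t^{n-1})+O\Big(\varepsilon\Lambda\sup|U|+\int|\ddot\varphi|\Big).$$

Define the defect $\ell^n=w_-^n-w_+^{n-1}$. The terms linear in $f$ cancel in $\ell^n$. Those in $\vartheta$ combine to $A_1[\vartheta(t^{n-1})-\vartheta(t^n)]$, which (B2) controls. For the first spike, (3) gives $\ell^0=O(|U-f|+U^2+\varepsilon\Lambda)$. Hence

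$$\Big\|\sum_{t-1<t^n\le t}|\ell^n|\Big\|\le C\mathcal E(t),\qquad\mathcal E(t):=(\varepsilon\Lambda+F(t))\,\mathcal N(t)+\varepsilon\Lambda e^{-ct}.\tag{B11}$$

By (B8), both $\sum_j\mathcal E(t-j)$ and $\int_0^t\mathcal E$ are at most $C\mathcal B(t)$.

We need two exact identities. Let $\mu$ be the mean of the measure that puts weight $y^n$ at $t^n$. The increment of $q^2$ is $2q(1-\dot\varphi)\,dt$ between spikes and $-2Ty^n$ at $t^n$. Since $\langle\bar q\dot\varphi\rangle=0$, we obtain for $t>0$

$$\mu=\big[W-\nu\langle(q-\bar q)\dot\varphi\rangle\big]dt-\frac\nu2\,dR,\qquad\langle d\mathsf N\rangle=\nu(1-\langle\dot\varphi\rangle)\,dt-dW .\tag{B12}$$

### 5. Low frequencies

The definition of $\ell^n$ gives

$$\sum_n\big[\kappa(t-t^n)w_-^n-\kappa(t-T-t^n)w_+^n\big]=\sum_n\kappa(t-t^n)\ell^n+\sum_n\big[\kappa(t-t^{n+1})-\kappa(t-T-t^n)\big]w_+^n .$$

The last bracket vanishes for $t^n\ge t$. Otherwise, by (3) and (B6), it is at most $Ce^{-c(t-t^n)}\sup_{[t^n,\,t\wedge t^{n+1}]}|U|$. Thus no information from after time $t$ is needed.

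Average this identity, insert (B12), and integrate the terms containing $dW$ and $dR$ by parts. Let $J(t)=\int_0^tf=-g(\kappa*W)(t)$. After multiplication by $-g$, the result is

$$(\mathcal Lf)(t):=\int_{t-T}^tf-g\nu\big[A_1(\kappa*f)(t)-A_0(\kappa*f)(t-T)\big]=\psi_1(t)+\psi_2(t)-\psi_2(t-T).$$

Here $\psi_2=-(g\nu/2)\,\kappa'*R$, and (B7) and (B11) give

$$|\psi_2(t)|\le C\mathcal N(t)^2,\qquad|\psi_1(t)|\le C\sum_{j\ge0}e^{-cj}\mathcal E(t-j).$$

Both the $L^1$ and the $L^\infty$ norm of $\psi_1$ on $(0,t)$ are at most $C\mathcal B$. Also $\sqrt t\,\mathcal N^2\le C\mathcal B$. Therefore

$$\|\mathcal Lf\|_t+\Big|\int_0^t\mathcal Lf\Big|\le C\mathcal B .$$

The Laplace symbol of $\mathcal L$ is $\Delta(s)/s$. So $\kappa*f$ is the image of $\mathcal Lf$ under the causal filter $H$, and Lemma 1 with Plancherel's theorem gives $\|\kappa*f\|_t\le C\mathcal B$.

Now $\alpha^2f=(\partial_t+1)(\partial_t+\alpha)^2(\kappa*f)$. Interpolation on $(-\infty,t]$ gives $\|f\|_t\le\delta\|f'\|_t+C_\delta\mathcal B$ for every $\delta\in(0,1)$. Furthermore,

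$$\int_0^t\mathcal Lf=(\mathcal LJ)(t)=T(1-\gamma)J(t)+O(\|f\|_t),\qquad f(t)^2\le2\|f\|_t\|f'\|_t .$$

Altogether,

$$\|f\|_t+|J(t)|+|f(t)|\le C\sqrt\delta\,\mathcal N+C_\delta\mathcal B .\tag{B13}$$

### 6. High frequencies and conclusion

At a spike,

$$(w_+^n)^2-(w_-^n)^2=-2\beta f(t^n)y^n-\beta(A_0+A_1)f(t^n)^2 .$$

Sum over the spikes up to $t$, drop the last term and use (B11). This gives $\|w(t)\|^2\le-2\beta\int_0^tf\,d\mu+C\mathcal N\mathcal B$.

By (B12), (B7) and (B8), the integral differs from $\int_0^tfW$ by at most $C\mathcal N(\mathcal B+|f(t)|)$. The definition of $f$ implies

$$-g\alpha^2W=f''+(2\alpha+1)f'+(\alpha^2+2\alpha)f+\alpha^2J .$$

Multiplying by $f$ and integrating,

$$-g\alpha^2\int_0^tfW=-\|f'\|_t^2+(\alpha^2+2\alpha)\|f\|_t^2+\Big[ff'+\big(\alpha+\tfrac12\big)f^2+\tfrac{\alpha^2}2J^2\Big](t).$$

The first term on the right has the damping sign. Since $|f'(t)|\le C\mathcal N$,

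$$\|w(t)\|^2+c\|f'\|_t^2\le C\big(\mathcal N\mathcal B+\mathcal N|f(t)|+\|f\|_t^2+J(t)^2\big).$$

Combine this with (B13) and take suprema over earlier times. We get $\mathcal N^2\le C\sqrt\delta\,\mathcal N^2+C_\delta\mathcal B^2$. Fixing $\delta$ small, and then taking $K$ large, gives

$$\mathcal N(t)\le C\varepsilon\Lambda+C\varepsilon\Lambda\int_0^t\mathcal N .$$

Hence $\mathcal N\le C\varepsilon\Lambda e^{C\Lambda\tau_0}=K^{-1/2+o(1)}$. This is smaller than $\varepsilon^{4/5}$, so the provisional assumption never fails. The bound on $\Xi$ is (B8). ∎

## Appendix C: The Gaussian limit

**Uniqueness for (6).** Given a coupling $(\chi,\tilde\chi)$ of two solutions, construct jointly Gaussian fields $\eta,\tilde\eta$ with cross-covariance $\langle G(\theta-\chi(\tau))G(\theta'-\tilde\chi(\tau'))\rangle$.

The mean square of the $H^2$ norm of $\eta(\cdot,\tau)$ equals $\|G\|_{H^2}^2$. Hence $\int_0^{\tau_0}\sup_\theta|\partial_\theta\eta|\,d\tau$ has bounded exponential moments of every order. The $H^1$ norm of $(\eta-\tilde\eta)(\cdot,\tau)$ has fourth moment at most $C\|\chi(\tau)-\tilde\chi(\tau)\|^4$, by equivalence of Gaussian moments.

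Solve both equations from the same initial point. By the Gronwall and Hölder inequalities, the new coupling satisfies

$$\Big\|\sup_{[0,\tau]}|\chi_{\rm new}-\tilde\chi_{\rm new}|\Big\|\le C\int_0^\tau\|\chi(s)-\tilde\chi(s)\|\,ds .$$

Iterating shows that the two laws coincide.

**Convergence and existence.** Let $\chi_K(\tau)=\varphi(\tau/\varepsilon)-\int_0^{\tau/\varepsilon}b$. Outside $\Omega$ it solves $\chi_K'=\eta_K(\chi_K,\tau)$, where

$$\eta_K=\sum_{k\ne0}G_ke^{i\omega_k\theta}\xi_k(\tau),\qquad\xi_k=\varepsilon\sum_je^{-i\omega_k\chi_{K,j}(\tau)} .$$

Since $\|\xi_k\|=1$, we have $\|\chi_K'\|\le\sum|G_k|$, so the laws of $\chi_K$ are tight. Also $\|\xi_k'\|\le C|k|$, whence $\|\sup_\tau|\xi_k|\|\le C|k|^{1/2}$. Because $|G_k|\le C|k|^{-3}$, the pair $(\eta_K,\partial_\theta\eta_K)$ is tight in the uniform norm.

Along any subsequence on which $\chi_K$ converges in law, the central limit theorem identifies the limit of $\eta_K$ as the field in (6). The solution of the differential equation depends continuously on the field. Every limit point therefore solves (6), and uniqueness gives convergence of the whole sequence.

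The limiting covariance is $\sum|G_k|^2e^{i\omega_k(\theta-\theta')}C_k(\tau,\tau')$, so $T-\chi$ also solves (6). Hence $\langle\chi(\tau)-\chi(0)\rangle=0$, and

$$\int_0^{\tau/\varepsilon}b=\frac\gamma{1-\gamma}\langle\chi_K(\tau)-x\rangle\to0$$

uniformly. Thus $\varphi(\tau/\varepsilon)$ converges in law to $\chi$.

**Proof of Theorem 2.** Part (i) follows from $g(\langle E\rangle-\nu)=f+f'+\bar u+\bar u'$ and the Proposition.

For (ii), apply the Proposition with a larger $\tau_0$. The bound on $q$ gives

$$\mathsf N(t)=\nu(t-\varphi(t))+O(1+M(t)).\tag{C1}$$

So $t^n$ lies within $C\Lambda$ of $nT$ with probability tending to one. On that interval, $\sup(|w|+|f|)$ has norm at most $C\sqrt\Lambda\,\mathcal N\to0$. Hence $t^n-nT-\varphi(nT)\to0$ in probability.

For (iii), independence gives $K\langle d(t)d(t')\rangle=\operatorname{Cov}(e(t),e(t'))$. By (B9) and (B7),

$$e-\nu=S+S'=(\Gamma+\Gamma')(t-\varphi(t))+o(1)$$

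in mean square. The Fourier coefficients of $\Gamma+\Gamma'$ are $\nu\alpha^2/(\alpha+i\omega_k)^2$, and (11) follows. ∎

## Appendix D: Proof of Theorem 3

**Expansion along chains.** An ancestor $k$ at depth $d$ is joined to the root by a unique chain, which we label $0,1,\dots,d$. Iterating (8) expresses $K^d\,\partial t^n/\partial x_k$ as a sum $\Sigma_d$ over spike sequences

$$t^n\ge r_1>r_1'\ge r_2>\dots>r_d' .$$

Neuron $l$ passes on the perturbation at its spike $r_l'$, and neuron $l-1$ receives it at its spike $r_l$. The weight of a sequence is the product of three kinds of factors:

- the kernels $-g\kappa'(r_l-r_l')$;
- the multipliers $a^m$ of each neuron between reception and emission;
- at most $2d+1$ bounded coefficients from (8).

There are $K^d$ ancestors at depth $d$, so $Q_K=\sum_d\langle(\varepsilon^d\Sigma_d)^2\rangle$.

**Domination.** All these spikes occur before a deterministic time $t_1\le C/\varepsilon$. Since $|\ln a^m|\le C|\dot U(t^m)|$, the multipliers of one neuron contribute at most $\exp(C\sum\sup|\dot U|)$, where the sum runs over unit intervals. The mean of $\dot U$ contributes $o(1)$ to this sum, by the Proposition and (B5).

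From the centered part of $\dot U$, omit the input of the next neuron in the chain. This changes the sum by $O(t_1/K)$ and makes the sums of different chain neurons independent. Each is at most $C\sqrt{t_1}$ times the $H^1(0,t_1)$ norm of an average of independent centered functions, each of norm at most $C\sqrt{t_1}$. By the bounded-difference inequality, each sum is sub-Gaussian on the scale $\varepsilon t_1=O(1)$.

The sums of $|\kappa'|$ over the $r_l'$ are bounded. The $r_l$ occupy a weakly decreasing sequence of unit intervals, and there are at most $(t_1+1+d)^d/d!$ such sequences. Hence

$$\big\langle(\varepsilon^d\Sigma_d)^4\big\rangle^{1/4}\le C^{d+1}\frac{(C+\varepsilon d)^d}{d!}\le\frac{C_1^{d+1}}{d!}+C_1(C_1\varepsilon)^d .$$

This bound is square summable, uniformly for large $K$. It remains to find the limit in law of $\varepsilon^d\Sigma_d$ at fixed $d$.

**Multipliers.** We have $\ln a^m=-\beta\dot U(t^m)+O(U^2+\dot U^2)$. The quadratic terms sum to $o(1)$ in mean.

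Differentiating $S'-\Gamma'(t-\varphi)$ produces terms bounded as in (B9), together with $-\nu\kappa''(0^+)(q-\bar q)$. The last term has mean square at most $C\mathcal N$ when integrated over a unit interval. The argument for (B10) therefore gives

$$\dot U=f'+\bar u'-\frac T\beta\,\partial_\theta X(t,t)+D_*,\qquad\Big\|\sup_{I_t}|D_*|\Big\|\le C\varepsilon(\sqrt{\mathcal N}+e^{-ct}).$$

Summed in absolute value over all spikes, $f'$, $\bar u'$ and $D_*$ contribute $o(1)$.

The phase mismatch $y^m$ is small in mean square on each unit interval, and $\partial_\theta\eta_K$ is tight in the uniform norm. By (C1), spikes have asymptotic density $\nu$ on the slow scale. Riemann summation thus yields

$$\sum_{r'<t^m<r}\ln a^m=\int_{\varepsilon r'}^{\varepsilon r}\partial_\theta\eta_K(\chi_K(s),s)\,ds+o(1)$$

in probability, uniformly in $r'$ and $r$.

**Links.** Discard the sequences in which two of $t^n,r_1,\dots,r_d,0$ are closer than $K^{1/4}$. By the count above, they contribute $o(1)$.

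In the remaining sequences, the exponential decay of $\kappa'$ allows $r_l'$ to be replaced by $r_l$ in the multipliers. Summing over $r_l'$ and using (B9) then gives $-g\Gamma'(\varphi_{l-1}-\varphi_l)$, evaluated at $r_l$. The error vanishes in mean after averaging over time.

The coefficients from (8) tend to $-\beta$ and to $1$ in the same sense. Each link therefore contributes $g\beta\Gamma'=-TG'$, while $\varepsilon\sum_{r_l}$ becomes $\nu\int d\tau_l$.

Omitting the next chain neuron changes each $\eta_{K,l}$ and its $\theta$-derivative by $O(\varepsilon)$, and makes these fields independent. By Appendix C, the pairs $(\chi_{K,l},\eta_{K,l})$ converge to independent solutions of (6). Thus $\varepsilon^d\Sigma_d$ converges in law to $(-1)^d$ times the bracket in (10), and $Q_K\to Q$.

**Positivity and short times.** For each $\eta$, the flow is a homeomorphism of the circle with derivative $m_0(\tau,0)$. Therefore $\langle m_0\rangle=1$ and $Q_0=1+\langle(m_0-1)^2\rangle\ge1$.

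A centered Gaussian law gives positive probability to every ball around zero. So with positive probability $\eta_0$, $\eta_1$ and their $\theta$-derivatives are as small as we wish. On that event, the integral defining $Q_1$ is close to $\tau G'(\chi_0(0)-\chi_1(0))$. This is nonzero on an open set of initial phases, so $Q_1>0$, which proves (12).

As $\tau\to0$, $(m_0-1)/\tau\to\partial_\theta\eta(\chi(0),0)$ in mean square, and the limit has variance $\sigma_1^2$. Likewise $Q_1/\tau^2\to\nu\int_0^TG'^2=\sigma_1^2$. For $\tau\le1$ we have $Q_d\le C(C\tau)^{2d}/(d!)^2$, so the terms with $d\ge2$ sum to $O(\tau^4)$. ∎
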